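\documentclass[11pt]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\k{\kappa}
\def\l{\lambda}
\def\e{\varepsilon}
\def\a{\alpha}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\dd{\,\mathrm{d}}
\def\qed{\hfill$\Box$\medskip}

\title{Upper and lower classes for a transient diffusion\\ in a Brownian or L\'evy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the upper and lower classes of the hitting times and of the position of a diffusion in a drifted Brownian potential. The tests are explicit, cover every nonzero drift, and apply to arbitrary functions. They are proved, more generally, for L\'evy potentials satisfying Cram\'er's conditions, with jumps of both signs allowed.
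\end{abstract}

\section{Introduction}

Let $(V(x),\ x\in\R)$ be a two-sided L\'evy process with $V(0)=0$. Let $(X(t),\ t\ge0)$ be the diffusion started at $0$ whose generator, given $V$, is $\frac12e^{V(x)}\frac{\mathrm d}{\mathrm dx}\big(e^{-V(x)}\frac{\mathrm d}{\mathrm dx}\big)$. We work under the annealed law $\P$, that is, the joint law of $V$ and $X$. The model goes back to Schumacher (1985) and Brox (1986). Our main example is the drifted Brownian potential $W_\k(x):=W(x)-\k x/2$, with $\k>0$.

Let $\Phi$ be the exponent of $V$, so that $\E e^{sV(x)}=e^{x\Phi(s)}$ for $x\ge0$. We assume that for some $\k>0$ and $\e>0$,
\begin{equation}\label{hyp}
\Phi(\k)=0,\qquad \Phi(\k+\e)<\infty,\qquad \liminf_{y\to\infty}|\Phi(\k+iy)|>0 .
\end{equation}
Then $V$ drifts to $-\infty$ and $X(t)\to+\infty$ a.s. The potential $W_\k$ satisfies \eqref{hyp}, with $\Phi(s)=s(s-\k)/2$. So does every non-monotone potential without positive jumps that drifts to $-\infty$, since $\Phi(s)/(s-\k)$ is then the Laplace exponent of a subordinator (Bertoin (1996), Chapter VII). The last condition in \eqref{hyp} is a non-lattice condition. It holds whenever $V$ has a Gaussian part, or its L\'evy measure has a nonzero absolutely continuous part.

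We study the first passage and last exit times
$$
H(r):=\inf\{t\ge0:\ X(t)>r\},\qquad \Lambda(r):=\sup\{t\ge0:\ X(t)\le r\}.
$$
Limit laws for $H(r)$ are due to Kawazu and Tanaka (1997) and Hu et al.\ (1999) for $W_\k$, and to Singh (2008) for potentials without positive jumps. In the latter setting V\'echambre (2017) describes the almost sure behaviour of the local time. For $H$ itself, the sharpest almost sure result we know is the following. We write $\log_k$ for the $k$-th iterate of the logarithm.

\medskip
\noindent{\bf Theorem A} {\it (Devulder (2005, 2016)) Let $V=W_\k$ with $0<\k\le1$.

{\rm (i)} Let $a$ be positive and nondecreasing, with $\log r=O(a(r))$ if $\k=1$. Almost surely, $\limsup_{r\to\infty}H(r)/[ra(r)]^{1/\k}$ is $0$ or $+\infty$ according as $\sum_n1/(na(n))$ converges or diverges.

{\rm (ii)} If $\k<1$, then $\liminf_{r\to\infty}H(r)/[r^{1/\k}(\log_2r)^{1-1/\k}]$ is a.s.\ an explicit constant in $(0,\infty)$. If $\k=1$, then $\liminf_{r\to\infty}H(r)/(r\log r)=4$ a.s.}
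\medskip

We replace part (ii) by an exact test. We also extend both parts to all $\k>0$, to arbitrary functions, and to all potentials satisfying \eqref{hyp}.

Let $A:=\int_0^\infty e^{V(x)}\dd x$, and $\mu:=-2/\Phi(1)$ if $\k>1$. Define
\begin{align*}
b&:=\frac{2^\k\pi\k^2\,(\E A^{\k-1})^2}{\Phi'(\k)\sin(\pi\k)},&&\k\in(0,1)\cup(1,2),\\
b&:=\frac2{\Phi'(1)},\qquad d:=3+\log2+2\E\log A-\frac{\Phi''(1)}{2\Phi'(1)},&&\k=1,\\
\sigma^2&:=\frac{16}{\Phi(1)^2\Phi'(2)},\qquad v(r):=\sigma^2r\log r,&&\k=2,\\
\sigma^2&:=\frac{8(\Phi(2)-4\Phi(1))}{\Phi(1)^3\Phi(2)},\qquad v(r):=\sigma^2r,&&\k>2.
\end{align*}
For $V=W_\k$, the variable $2/A$ has the gamma law of parameter $\k$. In that case $\mu=4/(\k-1)$ and, with $\gamma$ denoting Euler's constant, the four lines give
$$
b=\frac{\k8^\k\Gamma(1-\k)}{2\Gamma(\k)};\qquad b=4,\ \ d=2+2\gamma+3\log2;\qquad\sigma^2=64;\qquad\sigma^2=\frac{64\k}{(\k-1)^3(\k-2)}.
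$$
Let $m(r)$ be $0$, $br\log r$ or $\mu r$, according as $\k<1$, $\k=1$ or $\k>1$. We measure how late, or how early, it is to reach $r$ at time $t$ by
$$
Q_+(r,t):=\begin{cases}(t-m(r))_+^\k/r,&\k<2,\\ (t-\mu r)_+^2/(2v(r)),&\k\ge2,\end{cases}
$$
$$
Q_-(r,t):=\begin{cases}
(1-\k)\,[\,br(\k/t)^\k\,]^{1/(1-\k)},&\k<1,\\
br\exp(-d-t/(br)),&\k=1,\\
(\k-1)\,[\,(\mu r-t)_+^\k/(\k^\k|b|r)\,]^{1/(\k-1)},&1<\k<2,\\
(\mu r-t)_+^2/(2v(r)),&\k\ge2.
\end{cases}
$$

From now on $a:[1,\infty)\to[1,\infty]$ is an arbitrary function. For $E\subset[1,\infty)$, let $\cN_n(E)$ be the number of cells $[e^{i/n},e^{(i+1)/n})$, $i=0,1,\dots$, that meet $E$. Set
$$
a_n:=\inf_{e^n\le r<e^{n+1}}a(r),\qquad \Sigma(a):=\sum_{n\ge1}\frac{e^{-n}}{\sqrt n}\,\cN_n(\{a\le n\}).
$$

\begin{theo}\label{thup}
{\rm (i)} If $0<\k<2$, then $\P$--a.s.
$$
\limsup_{r\to\infty}\frac{Q_+(r,H(r))}{a(r)}=\begin{cases}0&\text{if }\sum_n1/a_n<\infty,\\+\infty&\text{otherwise.}\end{cases}
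$$
{\rm (ii)} If $\k\ge2$, then $\P$--a.s.
$$
\limsup_{r\to\infty}\,[Q_+(r,H(r))-a(r)]=\begin{cases}
-\infty&\text{if $\k>2$ and }\Sigma(a)<\infty,\\
-\infty&\text{if $\k=2$ and }\Sigma(a)+\sum_n1/(na_n)<\infty,\\
+\infty&\text{otherwise.}\end{cases}
$$
The same holds with $\Lambda$ in place of $H$.
\end{theo}

\begin{theo}\label{thlow}
For every $\k>0$, $\P$--a.s.
$$
\limsup_{r\to\infty}\,[Q_-(r,H(r))-a(r)]=\begin{cases}-\infty&\text{if }\Sigma(a)<\infty,\\+\infty&\text{otherwise.}\end{cases}
$$
The same holds with $\Lambda$ in place of $H$.
\end{theo}

\begin{theo}\label{thX}
Theorems \ref{thup} and \ref{thlow} remain true, with the same tests, when $Q_\pm(r,H(r))$ and $a(r)$ are replaced by $Q_\pm(X(t),t)$ and $a(t)$, and $t\to\infty$.
\end{theo}

These results classify every positive function $f$. For instance, take $a(r)=\max\{1,Q_-(r,f(r))\}$. If $\Sigma(a)<\infty$, then a.s.\ $H(r)>f(r)$ for all large $r$. Otherwise, a.s.\ $H(r)<f(r)$ for arbitrarily large $r$.

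If $a$ is finite and nondecreasing, then $\cN_n(\{a\le n\})=n\int_{\{a\le n\}}\mathrm dr/r+O(1)$. Summing over $n$ gives
\begin{equation}\label{mono}
\Sigma(a)<\infty\quad\Longleftrightarrow\quad\int^\infty\sqrt{a(r)}\,e^{-a(r)}\,\frac{\mathrm dr}r<\infty .
\end{equation}
Thus, for every $\k$, the inequality $Q_-(r,H(r))>\log_2r+\frac32\log_3r+\a\log_4r$ holds for arbitrarily large $r$ if and only if $\a\le1$. For such $a$, the test of Theorem \ref{thup} at $\k=2$ reduces to $\int^\infty\mathrm dr/(ra(r)\log r)<\infty$, since this forces $a(r)/\log_2r\to\infty$. Taking multiples of $\log_2r$ for $a$, we obtain the following laws.

\begin{cor}
Almost surely,
\begin{align*}
\liminf_{r\to\infty}\frac{H(r)-m(r)}{r^{1/\k}(\log_2r)^{1-1/\k}}&=\mathrm{sgn}(1-\k)\,\k\,|b|^{1/\k}|1-\k|^{1/\k-1},&&\k\in(0,1)\cup(1,2),\\
\liminf_{r\to\infty}\Big[\frac{H(r)}{br}-\log r+\log_3r\Big]&=\log b-d,&&\k=1,\\
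\liminf_{r\to\infty}\frac{H(r)-\mu r}{\sqrt{2v(r)\log_2r}}&=-1,&&\k\ge2.
\end{align*}
The upper limit of the last ratio is $1$ if $\k>2$, and $+\infty$ if $\k=2$. For $V=W_1$, the constant $\log b-d$ equals $-2-2\gamma-\log2$.
\end{cor}

For $V=W_\k$ with $\k<1$, the first line recovers the constant of Devulder (2016). For $V=W_\k$, $\k\le1$ and monotone $a$, Theorem \ref{thup}(i) is essentially Theorem A(i).

The integral in \eqref{mono} is that of the Kolmogorov--Erd\H os test (Erd\H os (1942)). Its analogues for completely asymmetric stable processes are in Breiman (1968) and Mijnheer (1975), and our Lemma \ref{lemtest} follows the classical scheme of such proofs. For Brownian motion, irregular boundaries are covered by the Wiener criterion of Evans and Gariepy (1982). Covering numbers appear in related tests in Khoshnevisan et al.\ (2008).

The Markov process $Y$ of Section \ref{sec4} was used by Singh (2008), together with its regenerative structure, to study $H(r)$ for fixed $r$. We apply it to the total occupation time of $X$, which lets us approximate the whole process $H$ by a single L\'evy process. For $\k\le2$ we then compute the Laplace exponent of that process accurately enough for exact tests.

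Section \ref{sec2} states this approximation (Lemma \ref{lemapprox}) and establishes the estimates we need on L\'evy processes. The three theorems are deduced in Section \ref{sec3}, and Lemma \ref{lemapprox} is proved in Section \ref{sec4}.

The letters $c$ and $C$ stand for positive finite constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Technical estimates}\label{sec2}

Put $p(x):=x^{-1/2}e^{-x}$. For all $n,k\ge1$ we have $\cN_n(E)\le(n/k+2)\cN_k(E)$. Hence, for any sets $F_1,F_2,\dots$,
\begin{equation}\label{sets}
a(r)=\inf\{k:\ r\in F_k\}\quad\Longrightarrow\quad\Sigma(a)\asymp\sum_kp(k)\cN_k(F_k).
\end{equation}
The same inequality shows that adding a bounded function to $a$ does not affect the convergence of $\Sigma(a)$. We also use the following facts without comment. The values of $a$ on a bounded set play no role. Each of our series converges for $\min(a,a')$ if it converges for $a$ and for $a'$. We have $\Sigma(2\log_2)<\infty$. Finally, $a(r)\to\infty$ if $\Sigma(a)$ or $\sum1/a_n$ is finite.

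For large $r$, let $r_\pm:=r\pm\sqrt r\log_2r$.

\begin{lemma}\label{lemapprox}
The following holds on an extension of the probability space.

{\rm (i)} If $\k\le2$, there is a compound Poisson process $S$ with positive jumps such that a.s., for all large $r$,
\begin{equation}\label{sandwich}
S(r_-)\le H(r)\le\Lambda(r)\le S(r_+)+\log r .
\end{equation}
For some $\delta>0$, its exponent $\Psi(\l):=-\log\E e^{-\l S(1)}$ satisfies, as $\l\downarrow0$,
\begin{equation}\label{expansion}
\Psi(\l)=\begin{cases}
b\l^\k+O(\l^{\k+\delta}),&\k<1,\\
-b\l(\log\l+d-1)+O(\l^{1+\delta}),&\k=1,\\
\mu\l+b\l^\k+O(\l^{\k+\delta}),&1<\k<2,\\
\mu\l+\sigma^2\l^2\log\l+O(\l^2),&\k=2.
\end{cases}
\end{equation}

{\rm (ii)} If $\k>2$, there are a Brownian motion $B$ and $\delta>0$ such that a.s.\ both $H(r)$ and $\Lambda(r)$ equal $\mu r+\sigma B(r)+O(r^{1/2-\delta})$.
\end{lemma}

\noindent{\bf Proof.} See Section \ref{sec4}.\qed

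For $\k\le2$, let $\nu$ be the L\'evy measure of $S$. If $\k<2$, put $D(r):=S(r)-m(r)$. If $\k=2$, let $D(r)$ be the compensated sum of the jumps $\Delta S(u)$, $u\le r$, that satisfy $\Delta S(u)>\sqrt u$.

\begin{lemma}\label{lemS}
Let $\k\le2$. For large $x$ we have $\nu(x,\infty)\asymp x^{-\k}$, and
\begin{equation}\label{trunc}
\int_0^xy\,\nu(\mathrm dy)=b\log x+O(1)\ \text{ if }\k=1,\qquad\int_0^xy^2\nu(\mathrm dy)=2\sigma^2\log x+O(1)\ \text{ if }\k=2.
\end{equation}
For $R\ge1$ and $y>0$,
\begin{equation}\label{maxD}
\P\big(\sup\nolimits_{1\le r\le R}|D(r)|>y\big)\le CRy^{-\k}.
\end{equation}
If $\k=2$, then on a further extension there is a Brownian motion $B$, independent of $D$, such that a.s.
\begin{equation}\label{gauss}
S(r)=\mu r+B(v(r))+D(r)+O\big(\sqrt r(\log r)^{1/3}\big).
\end{equation}
\end{lemma}

We shall use the following theorem of Sakhanenko (1985). Let $q>2$. Independent centred variables $\chi_1,\dots,\chi_n$ can be coupled with independent centred Gaussian variables $\chi_1',\dots,\chi_n'$ of the same variances so that
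\begin{equation}\label{sakh}
\E\max_{k\le n}\Big|\sum_{i\le k}(\chi_i-\chi_i')\Big|^q\le C_q\sum_{i\le n}\E|\chi_i|^q .
\end{equation}

\noindent{\bf Proof of Lemma \ref{lemS}.} By \eqref{expansion},
$$
\int(1-e^{-\l y})^3\nu(\mathrm dy)=3\Psi(\l)-3\Psi(2\l)+\Psi(3\l)=O(\l^\k),
$$
so $\nu(x,\infty)\le Cx^{-\k}$. Also $\int y\,\nu(\mathrm dy)=\mu$ if $\k>1$. By this tail bound and Taylor's formula, the two integrals in \eqref{trunc} differ by $O(1)$ from $x\Psi(1/x)$ and $2x^2[\mu/x-\Psi(1/x)]$ respectively. This proves \eqref{trunc}. Comparing \eqref{trunc} at $x$ and at $Kx$, for a large constant $K$, gives $\nu(x,\infty)\ge cx^{-\k}$ when $\k\in\{1,2\}$. For the other values of $\k$, the Tauberian theorem (Bingham et al.\ (1987), Theorem 8.1.6) gives $\nu(x,\infty)\sim bx^{-\k}/\Gamma(1-\k)$.

In \eqref{maxD} we may assume that $Ry^{-\k}$ is small. Delete the jumps larger than $y$; one of them occurs before time $R$ with probability at most $CRy^{-\k}$. What remains of $D$ is a centred martingale plus a deterministic function. On $[1,R]$ this function is bounded by $CRy^{1-\k}$ if $\k\ne1$ and by $CR\log(y/R)$ if $\k=1$, hence by $y/2$. If $\k<2$, the martingale has variance at most $CRy^{2-\k}$ at time $R$. If $\k=2$, its variance is at most $C\int_0^R\log(y^2/u)\dd u\le Cy\sqrt R$ and its fourth cumulant is at most $CRy^2$, so its fourth moment is at most $CRy^2$. In both cases Doob's inequality gives \eqref{maxD}.

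Let $\k=2$. The martingale $M(r):=S(r)-\mu r-D(r)$ has independent increments and is independent of $D$. The increment $M(k)-M(k-1)$ has variance $\sigma^2\log k+O(1)$ and fourth moment $O(k)$. Apply \eqref{sakh} with $q=4$ on each block $2^n<k\le2^{n+1}$, using extra randomness independent of $D$. The error on the block exceeds $2^{n/2}n^{1/3}$ with probability $O(n^{-4/3})$. Hence a.s.
$$
M(k)=B(v_k)+O\big(\sqrt k(\log k)^{1/3}\big),\qquad v_k:=\mathrm{Var}\,M(k)=v(k)+O(k).
$$
The oscillation of $M$ on $[k-1,k]$ exceeds $\sqrt k(\log k)^{1/3}$ with probability $O(k^{-1}(\log k)^{-4/3})$, which is summable. Finally, $[0,2v(2^n)]$ is covered by $O(n)$ intervals of length $2^n$. By the reflection principle and the Borel--Cantelli lemma, the largest oscillation of $B$ on these intervals is a.s.\ $O(\sqrt{2^n\log n})$. This yields \eqref{gauss}.\qed

In the next lemma, $U$ is either a standard Brownian motion, or $U=-S$ with $\k\le2$. We set
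$$
\psi(\l):=\log\E e^{\l U(1)},\qquad F_r(\l):=\l U(r)-r\psi(\l),\qquad N(r):=\sup_{\l\ge0}F_r(\l).
$$
In the Brownian case $N(r)=U(r)_+^2/(2r)$.

\begin{lemma}\label{lemtest}
Let $\theta$ be a positive $C^1$ function near $+\infty$ with $r\theta'(r)/\theta(r)\to1$.

{\rm (i)} If $\Sigma(a)<\infty$, then $N(\theta(r))-a(r)\to-\infty$ a.s.

{\rm (ii)} If $\Sigma(a)=\infty$, there is a deterministic sequence $r_i\to\infty$ such that $a(r_i)\le2\log_2r_i$ and $\limsup_i[N(\theta(r_i))-a(r_i)]=+\infty$ a.s.
\end{lemma}

\noindent{\bf Proof.} Let $j(\l):=\l\psi'(\l)-\psi(\l)=\int_0^\l u\psi''(u)\dd u$. Since $\psi''$ is nonincreasing, so is $j(\l)/\l^2$, which is the derivative of $\psi(\l)/\l$. Integrating, we get for $L\ge1$
\begin{equation}\label{convex}
\psi(L\l)/L-\psi(\l)\le(L-1)j(\l),\qquad\psi(\l)/2-\psi(\l/2)\ge j(\l)/4 .
\end{equation}
If $U=-S$ and $\l$ is small, Lemma \ref{lemS} gives $\psi''(\l)\asymp\l^{\k-2}$ for $\k<2$, $\psi''(\l)\asymp\log(1/\l)$ for $\k=2$, and $|\psi'''(\l)|\le C\l^{\k-3}$. In all cases, therefore,
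\begin{equation}\label{reg}
j(\l)\asymp\l^2\psi''(\l),\qquad\l^3|\psi'''(\l)|\le Cj(\l)\qquad(\l\text{ small}).
\end{equation}
For $x>0$ with $x/r$ small, define $\l=\l(r,x)$ by $rj(\l)=x$. By convexity,
\begin{equation}\label{level}
N(r)\ge x\iff U(r)\ge r\psi'(\l)\iff F_r(\l)\ge x .
\end{equation}
We claim that for all large $x,y$ and all $t\ge s\ge x^2$,
\begin{align}
\P(N(s)\ge x)&\asymp p(x),\label{e1}\\
\P\big(N(u)\ge x\text{ for some }u\in[s,s+s/x]\big)&\le Cp(x),\label{e2}\\
\P(N(s)\ge x,\ N(t)\ge x)&\le Cp(x)e^{-x(t-s)/(4t)},\label{e3}\\
\P(x\le N(s)\le2x,\ N(t)\ge y)&\le Cp(x)p(y)\quad\text{if }t\ge\max(2xys,2y^2).\label{e4}
\end{align}

To prove \eqref{e1}, let $\l=\l(s,x)$ and $J:=F_s(\l)-x=\l[U(s)-s\psi'(\l)]$. Under the probability $\widetilde\P:=e^{J+x}\P$, the variable $J$ is centred and infinitely divisible. By \eqref{reg}, its variance is of order $x$, and the third absolute moment of its L\'evy measure is $O(x)$. Write $J$ as a sum of $k$ i.i.d.\ terms, apply the Berry--Esseen theorem and let $k\to\infty$. The distribution function of $J$ is then within $Cx^{-1/2}$ of the Gaussian one with the same mean and variance. So $\widetilde\P(u\le J\le u+1)\le Cx^{-1/2}$ for all $u$, and $\widetilde\P(0\le J\le L)\ge x^{-1/2}$ for a large constant $L$. Returning to $\P$, we obtain \eqref{e1}, and also
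\begin{equation}\label{over}
\E[e^{J/2};\,J\ge0]\le Cp(x).
\end{equation}

For \eqref{e2}, let $s':=s+s/x$ and $T:=\inf\{u\ge s:N(u)\ge x\}$. On $\{T\le s'\}$ put $\l=\l(T,x)$. By \eqref{level} and right continuity, $F_T(\l)\ge x$. Moreover $(s'-T)j(\l)\le1$. Given the past at time $T$, the increment $\Delta:=F_{s'}(\l)-F_T(\l)$ thus satisfies $\E e^\Delta=1$ and, by \eqref{convex}, $\E e^{2\Delta}\le e^2$. By the Paley--Zygmund inequality, $\Delta\ge-1$ with conditional probability at least $c$. Hence $c\,\P(T\le s')\le\P(N(s')\ge x-1)\le Cp(x)$.

For \eqref{e3}, keep $J$ as above, and let $\l=\l(t,x)$, $\l'=\l(s,x)\ge\l$ and $\Delta:=F_t(\l)-F_s(\l)$. On $\{N(s)\ge x\}=\{J\ge0\}$,
$$
F_s(\l)=(\l/\l')J+s[\l\psi'(\l')-\psi(\l)]\le J+x .
$$
So the event in \eqref{e3} implies $J\ge0$ and $\Delta+J\ge0$. Now $\Delta$ is independent of $J$, and $\E e^{\Delta/2}\le e^{-(t-s)j(\l)/4}$ by \eqref{convex}. Markov's inequality and \eqref{over} give \eqref{e3}.

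For \eqref{e4}, let $\l=\l(t,y)$. On $\{N(s)\le2x\}$, by \eqref{convex},
$$
F_s(\l)=F_s(x\l)/x+s[\psi(x\l)/x-\psi(\l)]\le2+xys/t\le3 .
$$
Then $N(t)\ge y$ forces $F_t(\l)-F_s(\l)\ge y-3$. This last event is independent of $N(s)$, and its probability is at most $\P(N(t-s)\ge y-3)\le Cp(y)$. The claim is proved.

\smallskip
(i) Fix $K>0$ and let $E_n:=\{r:\lceil\min(a(r),2\log_2r)\rceil=n\}$. Then $\sum p(n)\cN_n(E_n)<\infty$, and in particular each $E_n$ is bounded. For large $n$, the image under $\theta$ of a cell meeting $E_n$ lies beyond $n^2$, and is covered by three intervals $[s,s+s/x]$ with $x=n-K$. By \eqref{e2} and the Borel--Cantelli lemma, a.s.\ $N(\theta(r))<n-K$ for all large $n$ and all $r\in E_n$. Hence $N(\theta(r))\le a(r)+1-K$ for all large $r$.

\smallskip
(ii) The intervals $[1,\exp(e^{n/2})]$ contribute a finite amount to $\Sigma(a)$. So we can choose finite sets $E_n\subset\{a\le n\}\cap(\exp(e^{n/2}),\infty)$ with $\sum p(n)\#E_n=\infty$, such that the logarithms of the points of $E_n$ are at least $1/n$ apart. Let $(r_i)$ enumerate $\bigcup_nE_n$. Fix $K>0$. For large $n$ and $s\in\theta(E_n)$, let
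$$
\mathcal A(n,s):=\{n+K\le N(s)\le2(n+K)\}.
$$
By \eqref{e1}, $\P(\mathcal A(n,s))\asymp p(n)$.

Let $k\ge n$, $t\in\theta(E_k)$ and $u:=|\log(t/s)|$. If $u>k$, then \eqref{e4} gives $\P(\mathcal A(n,s)\cap\mathcal A(k,t))\le Cp(n)p(k)$, whichever of $s,t$ is the larger. If $u\le k$, we bound this probability both by $Cp(k)$ and by \eqref{e3} with $x=n+K$. The geometric mean of the two bounds is at most
$$
Cp(n)\,e^{-(k-n)/2}\,e^{-cn\min(u,1)}.
$$
The logarithms of the points of $\theta(E_k)$ are at least $1/(2k)$ apart. Thus, for fixed $(n,s)$, the sum over all $(k,t)$ with $k\ge n$ and $u\le k$ is at most
$$
Cp(n)\sum_{k\ge n}e^{-(k-n)/2}\big(k/n+k^2e^{-cn}\big)\le Cp(n).
$$
Hence, for large $\ell$, the number of events $\mathcal A(n,s)$ with $n\le\ell$ that occur has second moment at most $C$ times its squared mean, and this mean tends to infinity. By the Paley--Zygmund inequality, with positive probability there are infinitely many $n$ such that $N(\theta(r))\ge n+K$ for some $r\in E_n$. This event is invariant under finite permutations of the unit-length pieces of $U$. By the Hewitt--Savage law it has probability one. Since $K$ is arbitrary, (ii) follows.\qed

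\section{Proof of Theorems \ref{thup}, \ref{thlow} and \ref{thX}}\label{sec3}

Suppose first that $\k>2$. Lemma \ref{lemapprox}(ii) and the law of the iterated logarithm give $Q_\pm(r,H(r))=(\pm B(r))_+^2/(2r)+o(1)$ a.s., and likewise for $\Lambda$. Theorems \ref{thup} and \ref{thlow} then follow from Lemma \ref{lemtest}. In the next two proofs we therefore assume $\k\le2$. Since $H\le\Lambda$, each bound needs to be proved for only one of the two processes.

\medskip
\noindent{\bf Proof of Theorem \ref{thup}.} Let $\k<2$ and $\sum1/a_n<\infty$. Apply \eqref{maxD} with $R=e^{n+2}$ and $y=\e(e^na_n)^{1/\k}$, where $\e>0$. Note that $m(r_\pm)-m(r)=o(r^{1/\k})$. By the Borel--Cantelli lemma and \eqref{sandwich}, a.s.\ $\Lambda(r)-m(r)\le2\e[ra(r)]^{1/\k}$ for all large $r$. This proves the convergent case of (i).

Now suppose that $\k<2$ and $\sum1/a_n=\infty$, or that $\k=2$ and $\sum1/(na_n)=\infty$. For large $n$ with $a_n<\infty$, choose $r_n\in[e^n,e^{n+1})$ with $a(r_n)\le2a_n$. Put $s_n:=(r_n)_-$, and
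$$
y_n:=[r_na(r_n)]^{1/\k}\ \text{ if }\k<2,\qquad y_n:=[v(r_n)a(r_n)]^{1/2}\ \text{ if }\k=2 .
$$
Then $\sum s_ny_n^{-\k}=\infty$. Keeping only the even or only the odd indices, we may assume that the intervals $(s_n/2,s_n]$ are disjoint. By \eqref{maxD} and \eqref{gauss}, there is $L$ such that $\P(S(s_n)-m(s_n)\ge-Ly_n)\ge3/4$ for all $n$.

Let $\mathcal A_n$ be the event that $S$ has a jump larger than $Ky_n$ during $(s_n/2,s_n]$. These events are independent. For large $K$, Lemma \ref{lemS} gives $\P(\mathcal A_n)\le1/4$ and $\sum\P(\mathcal A_n)=\infty$. The process obtained from $S$ by deleting the jumps that define $\mathcal A_n$ is independent of $\mathcal A_n$, and equals $S$ outside $\mathcal A_n$. Hence
$$
\mathcal B_n:=\mathcal A_n\cap\{S(s_n)-m(s_n)\ge(K-L)y_n\}
$$
satisfies $\P(\mathcal B_n)\ge\P(\mathcal A_n)/2$. So $\P(\mathcal B_n\cap\mathcal B_k)\le4\P(\mathcal B_n)\P(\mathcal B_k)$ for $n\ne k$. By the Paley--Zygmund inequality and the Hewitt--Savage law, a.s.\ $S(s_n)-m(s_n)\ge(K-L)y_n$ infinitely often. Since $K$ is arbitrary and $m(r_n)-m(s_n)=o(y_n)$, \eqref{sandwich} gives $\limsup_nQ_+(r_n,H(r_n))/a(r_n)=\infty$. This completes (i). As $a\ge1$, it also proves (ii) when $\sum1/(na_n)=\infty$.

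Next let $\k=2$ and $\Sigma(a)=\infty$. Fix $K>0$, and apply Lemma \ref{lemtest}(ii) to $U=B$ and $\theta(r)=v(r_-)$. Almost surely,
$$
B(v(r_-))\ge\sqrt{2v(r_-)(a(r)+K)}
$$
for $r$ in an infinite subsequence of $(r_i)$ that depends only on $B$. The process $D$ is independent of $B$, and $\P(|D(r_-)|>\sqrt r(\log r)^{1/3})\to0$ by \eqref{maxD}. By Fatou's lemma given $B$, a.s.\ infinitely many terms of the subsequence satisfy $|D(r_-)|\le\sqrt r(\log r)^{1/3}$. For these terms, \eqref{sandwich} and \eqref{gauss} give
$$
\sqrt{Q_+(r,H(r))}\ge\sqrt{a(r)+K}-O((\log r)^{-1/6}).
$$
Since $a(r)\le2\log_2r$ there, we get $Q_+(r,H(r))\ge a(r)+K-1$ for arbitrarily large $r$.

It remains to consider $\k=2$ when both series converge. We may assume $a(r)\le(\log r)^{1/4}$. Define
$$
\zeta(r):=\frac{B(v(r_+))_+}{\sqrt{2v(r_+)}},\qquad\zeta_n^*:=\sup_{e^n\le r\le e^{n+1}}\zeta(r),\qquad D_n^*:=\sup_{1\le r\le e^{n+2}}\frac{|D(r)|}{\sqrt{v(e^n)}}.
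$$
By \eqref{sandwich} and \eqref{gauss}, a.s., for $e^n\le r<e^{n+1}$,
\begin{equation}\label{k2}
\sqrt{Q_+(r,\Lambda(r))}\le\zeta(r)+D_n^*+O(n^{-1/6}).
\end{equation}
We have $\P(\zeta_n^*>y)\le Ce^{-cy^2}$ and $\P(D_n^*>y)\le C/(ny^2)$. By independence,
$$
\P\big(D_n^*>\sqrt{a_n}/4\big)+\sum_{k\ge a_n}\P\big(D_n^*>1/\sqrt k,\ \zeta_n^*>\sqrt k/4\big)\le\frac C{na_n}.
$$
So a.s.\ none of these events occurs for large $n$. Fix $K>0$. By Lemma \ref{lemtest}(i), $\zeta(r)^2\le a(r)-K$ for all large $r$. Take a large $r\in[e^n,e^{n+1})$, and let $k=\lceil a(r)\rceil$. If $D_n^*\le1/\sqrt k$, the right side of \eqref{k2} is at most $\sqrt{a(r)-K}+2/\sqrt{a(r)}$, whence $Q_+(r,\Lambda(r))\le a(r)-K+8$. Otherwise $\zeta_n^*\le\sqrt k/4$, and \eqref{k2} gives $Q_+(r,\Lambda(r))\le a(r)/2$. Since $a(r)\to\infty$ and $K$ is arbitrary, the proof is complete.\qed

\noindent{\bf Proof of Theorem \ref{thlow}.} If $\k<2$, let $\Theta_r(\l)$ be $r$ times the right side of \eqref{expansion} without its error term. If $\k=2$, let $\Theta_r(\l):=\mu r\l-v(r)\l^2/2$. Note that $b<0$ for $1<\k<2$. An elementary computation gives
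$$
Q_-(r,t)=\sup_{\l\ge0}\,[\Theta_r(\l)-\l t].
$$
Take $U=-S$. For large $r$ and $1\le x\le4\log_2r$, define
$$
t(r,x):=\max_{\l>0}\frac{\Theta_r(\l)-x}\l,\qquad y(r,x):=\max_{\l>0}\frac{r\Psi(\l)-x}\l .
$$
Then $Q_-(r,t)\ge x$ if and only if $t\le t(r,x)$. Similarly, by \eqref{level}, $N(r)\ge x$ if and only if $S(r)\le y(r,x)$.

The two maximizers solve $\Theta_r(\l)-\l\Theta_r'(\l)=x$ and $rj(\l)=x$. Both are of order $(x/r)^{1/\k}$ if $\k<2$, and of order $[x/(r\log r)]^{1/2}$ if $\k=2$. For $\l$ of this order, uniformly in $x$,
\begin{equation}\label{close}
r_\pm\Psi(\l)-\Theta_r(\l)\to0,\qquad\l\log r\to0 .
\end{equation}
Indeed, if $\k<2$, then $r\l^{\k+\delta}\to0$ and $\Psi(\l)\le r^{-\min(1,1/\k)+o(1)}$, so $(r_\pm-r)\Psi(\l)\to0$. If $\k=2$, then $\log\l=-\frac12\log r+O(\log_2r)$, so the difference is $O((r\l^2+\sqrt r\,\l)\log_2r)\to0$.

Using \eqref{close} at the maximizer of the smaller side, we get, for large $r$ and $2\le x\le3\log_2r$,
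$$
y(r_+,x+1)+\log r\le t(r,x)\le y(r_-,x-1).
$$
In view of \eqref{sandwich}, a.s., for all large $r$ and all such $x$,
\begin{align*}
Q_-(r,H(r))\ge x\ &\Longrightarrow\ N(r_-)\ge x-1,\\
N(r_+)\ge x+1\ &\Longrightarrow\ Q_-(r,\Lambda(r))\ge x .
\end{align*}
Fix $K\ge1$. If $\Sigma(a)<\infty$, we may assume $a(r)\le2\log_2r$. The first implication with $x=a(r)-K$, and Lemma \ref{lemtest}(i), show that $Q_-(r,H(r))<a(r)-K$ for all large $r$. If $\Sigma(a)=\infty$, the second implication with $x=a(r_i)+K$, and Lemma \ref{lemtest}(ii), show that $Q_-(r_i,\Lambda(r_i))\ge a(r_i)+K$ infinitely often.\qed

\noindent{\bf Proof of Theorem \ref{thX}.} Let $\k>0$, and let $Q$ be $Q_+$ or $Q_-$. The test of Theorem \ref{thup}(i) is insensitive to bounded factors in $a$, and the other tests are insensitive to bounded additive terms. So it is enough to show that a.s.\ $Q(X(t),t)\le a(t)$ for all large $t$ in the convergent case, and $Q(X(t),t)\ge a(t)$ for arbitrarily large $t$ in the divergent case.

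All our series converge for the function $\log^2t$. In the convergent case, replace $a$ by $\min(a,\log^2)$ and round it down. In the divergent case, put $a(t)=\infty$ wherever $a(t)>\log^2t$, and round it up. We round to powers of $2$ for Theorem \ref{thup}(i), and to integers otherwise. Thus $a(t)\le2\log^2t$ whenever $a(t)$ is finite.

On $[3,\infty)$, $Q_+(\cdot,t)$ is nonincreasing and $Q_-(\cdot,t)$ is nondecreasing. For large $t$ and $1\le k\le2\log^2t$, the equation $Q(r,t)=k$ has a unique solution $r=g_k(t)\ge3$. For $Q_+$ the equation reads $t=m(r)+(kr)^{1/\k}$ or $t=\mu r+\sqrt{2kv(r)}$. For $Q_-$ it says, in the four regimes, that $t$ equals
$$
ck^{1-1/\k}r^{1/\k},\qquad br[\log(br/k)-d],\qquad\mu r-ck^{1-1/\k}r^{1/\k},\qquad\mu r-\sqrt{2kv(r)} .
$$
These formulas show that, uniformly in $k$, we have $g_k(t)\to\infty$ and $tg_k'(t)/g_k(t)\asymp1$. If $\k=2$, they also give $g_k(t)\asymp t$.

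Let $F_k:=\{t\ge t_0:a(t)=k\}$ with $t_0$ large, and $\widehat a(r):=\inf\{k:r\in g_k(F_k)\}$. Then $\cN_n(g_k(F_k))\asymp\cN_n(F_k)$, uniformly in $n$ and $k$. By \eqref{sets}, $\Sigma(a)$ and $\Sigma(\widehat a)$ converge together. When the values are powers of $2$, both $\sum1/a_n$ and $\sum1/\widehat a_n$ converge if and only if $\sum_k\cN_1(F_k)/k$ does. When $\k=2$, the series $\sum1/(na_n)$ and $\sum1/(n\widehat a_n)$ converge together because $g_k(t)\asymp t$. So the relevant test has the same outcome for $a$ and $\widehat a$.

Let $r=g_k(t)$ with $t$ large. We know that $H(r)>t$ implies $X(t)\le r$, and that $\Lambda(r)<t$ implies $X(t)>r$. By the monotonicity of $Q$ in each variable,
\begin{align*}
\max\{Q(r,H(r)),Q(r,\Lambda(r))\}<k\ &\Longrightarrow\ Q(X(t),t)\le k,\\
\min\{Q(r,H(r)),Q(r,\Lambda(r))\}>k\ &\Longrightarrow\ Q(X(t),t)\ge k .
\end{align*}
Apply Theorem \ref{thup} or \ref{thlow} to $\widehat a$. In the convergent case, the first line applies to all large $t$, with $k=a(t)\ge\widehat a(r)$. In the divergent case, the second line applies to arbitrarily large $r$, with $k=\widehat a(r)$ and with $t\in F_k$ such that $g_k(t)=r$. These values of $t$ are unbounded, which ends the proof.\qed

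\section{Proof of Lemma \ref{lemapprox}}\label{sec4}

Let $\beta$ be a planar Brownian motion independent of $V$, viewed as complex valued. For $z\ge0$, define
$$
Y(t):=e^{V(t)}\Big|\sqrt z+\int_0^te^{-V(s)/2}\dd\beta(s)\Big|^2,\qquad t\ge0 .
$$
We indicate the starting point by writing $\P_z$ and $\E_z$. Let $Y^0$ be the process built from the same $V$ and $\beta$ with $z=0$. Then
\begin{equation}\label{triangle}
\big|\sqrt{Y(t)}-\sqrt z\,e^{V(t)/2}\big|\le\sqrt{Y^0(t)} .
\end{equation}
Since $(V,\beta)$ has independent stationary increments and $\beta$ is rotation invariant, $Y$ is a Markov process. By time reversal of $V$, for fixed $t$, the variable $Y(t)$ has the law of $|\sqrt ze^{V(t)/2}+\beta(\int_0^te^V)|^2$. It follows that $Y$ is a Feller process, and that $Y(t)$ converges in distribution to the law $\varpi$ of $|\beta(A)|^2$. It also follows that $\varpi$ stochastically dominates $Y^0(t)$. Note that $\varpi$ is the law of $2A$ times an independent standard exponential variable.

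We need four auxiliary lemmas, whose proofs close the section. The recursion in the first one is classical, see Carmona et al.\ (1997).

\begin{lemma}\label{lemA}
We have $\P(A\le u)\le Cu$ for $u>0$. The moment $\cM(s):=\E A^s$ is finite for $-1<\mathrm{Re}\,s<\k$, and $\cM(s)=-s\cM(s-1)/\Phi(s)$ for $0<\mathrm{Re}\,s<\k$.
\end{lemma}

\begin{lemma}\label{lemhit}
There is $y_0>0$ such that the times $T_u:=\inf\{t\ge u:Y(t)=y_0\}$ satisfy the following. For every $\a>0$ there are $c,C$ with $\P_z(T_1>t)\le C(1+z)^\a e^{-ct}$ for all $z,t\ge0$.
\end{lemma}

\begin{lemma}\label{lemarea}
Let $I_u:=\int_0^{T_u}Y(t)\dd t$ and $R_u:=(\sqrt{I_u}-\sqrt{zA})^2$. Let $0<q<\k$ and $\a>0$. Uniformly in $u\in[0,1]$, $z>0$ and $\l\in(0,1]$,
$$
\E_zR_u^q\le C(1+z)^\a,\qquad\E_ze^{-\l I_u}\le C/(\l z).
$$
\end{lemma}

\begin{lemma}\label{lemmellin}
If $\k\le2$, the function $\Psi_0(\l):=\int\l z\,\E[e^{-\l zA}]\,\varpi(\mathrm dz)$ satisfies \eqref{expansion}.
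\end{lemma}

\noindent{\bf Proof of Lemma \ref{lemapprox}.} Let $G(r)$ be the total time spent by $X$ in $(-\infty,r]$. Clearly $H(r)\le G(r)\le\Lambda(r)<\infty$. Given $V$, the function $x\mapsto\int_0^xe^V$ is a scale function of $X$. Take $0<2\a<\min(1,\k)$. We bound the ratio below by its $\a$-th power and use the Cauchy--Schwarz inequality:
$$
\P\big(\Lambda(n)>H(n+k)\big)=\E\bigg[\frac{\int_{n+k}^\infty e^V}{\int_n^\infty e^V}\bigg]\le\big[e^{k\Phi(2\a)}\cM(2\a)\cM(-2\a)\big]^{1/2}\le Ce^{-ck}.
$$
By the Borel--Cantelli lemma, a.s.\ $\Lambda(r)\le H(r+\log^2r)$ for all large $r$. Therefore, for all large $r$,
\begin{equation}\label{HG}
G(r-\log^2r)\le H(r)\le\Lambda(r)\le G(r+\log^2r).
\end{equation}

We next identify the law of $G$. The diffusion $X$ is obtained by changes of scale and time from a Brownian motion independent of $V$, run until it hits $A$ (Brox (1986); Singh (2008), Section 2). The total occupation density of $X$ at $x$ is $e^{-V(x)}$ times the final local time of this Brownian motion at $\int_0^xe^V$. By the first Ray--Knight theorem applied given $V$, this density has, as a process in $x\ge0$, the law of
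$$
Z(x):=e^{-V(x)}\Big|\beta\Big(\int_x^\infty e^V\Big)\Big|^2 .
$$
Fix $n>0$. The process $\widehat V(t):=V(n)-V((n-t)-)$, $0\le t<n$, is a copy of $V$. It is independent of $\widehat A:=\int_n^\infty e^{V-V(n)}$, which is a copy of $A$. By Brownian scaling,
$$
Z((n-t)-)=e^{\widehat V(t)}\Big|\widehat\beta\Big(\widehat A+\int_0^te^{-\widehat V}\Big)\Big|^2,
$$
with $\widehat\beta$ a planar Brownian motion independent of $V$. Thus $Z$, read backwards from $n$, is distributed as $Y$ with initial law $\varpi$.

Under $\P_{y_0}$, the process $Y$ regenerates at time $\xi:=T_1$. Let $\eta:=I_1$. By Lemma \ref{lemhit}, $\xi$ has an exponential moment. Since $\eta\le2y_0A+2R_1$, it has moments of all orders less than $\k$. Let $(\widetilde Y(t),\ t\in\R)$ be the stationary version of this regenerative process. Its cycle straddling $0$ is biased by length, with a uniformly placed origin, and its other cycles are i.i.d.\ (Thorisson (2000), Chapters 8 and 10). By the ergodic theorem, the law of $\widetilde Y$ on $[0,\infty)$ is the Ces\`aro limit of the laws of $Y(t+\cdot)$. Hence it is the law of $Y$ started from $\varpi$. In particular,
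\begin{equation}\label{cycle}
\E_{y_0}\int_0^\xi f(Y(t))\dd t=\E\xi\int f\dd\varpi,\qquad f\ge0 .
\end{equation}
Since $n$ was arbitrary, the process $(G(r)-G(0),\ r\ge0)$ has the law of $(\int_{-r}^0\widetilde Y,\ r\ge0)$. So on an extension of the probability space there are $\rho_0<\infty$ and i.i.d.\ copies $(\xi_i,\eta_i)$ of $(\xi,\eta)$, independent of $\rho_0$, such that
\begin{equation}\label{renewal}
G(\rho_k)=G(\rho_0)+\eta_1+\dots+\eta_k,\qquad\rho_k:=\rho_0+\xi_1+\dots+\xi_k .
\end{equation}

\smallskip
\noindent{\it The case $\k\le2$.} Let $\Pi$ be an independent Poisson process of rate $1/\E\xi$, and $S(r):=\sum_{i\le\Pi(r)}\eta_i$. By the law of the iterated logarithm, $\rho_{\Pi(r)}=r+O(\sqrt{r\log_2r})$ a.s. Together with \eqref{HG} and \eqref{renewal}, this proves \eqref{sandwich}. Moreover,
$$
\Psi(\l)=\frac{\E[1-e^{-\l\eta}]}{\E\xi}=\frac1{\E\xi}\,\E_{y_0}\int_0^\xi\l Y(t)\exp\Big(-\l\int_t^\xi Y\Big)\dd t .
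$$
On $\{t<\xi\}$, the conditional expectation of the exponential given the past is $\E_{Y(t)}e^{-\l I_u}$, with $u=(1-t)_+$. By \eqref{cycle},
\begin{equation}\label{diff}
|\Psi(\l)-\Psi_0(\l)|\le\int\l z\,\Delta(\l,z)\,\varpi(\mathrm dz),
\end{equation}
where $\Delta(\l,z)$ is any measurable upper bound for $\sup_{0\le u\le1}\E_z|e^{-\l I_u}-e^{-\l zA}|$.

Let $\k\le1$. Since $x\mapsto e^{-x^2}$ is $1$-Lipschitz, $|e^{-\l I_u}-e^{-\l zA}|\le\min(1,\sqrt{\l R_u})\le(\l R_u)^{\k/2}$. By Lemmas \ref{lemA} and \ref{lemarea}, we may take
$$
\Delta(\l,z)=C\min\{\l^{\k/2}(1+z)^\a,\ (\l z)^{-1}\}.
$$
For any $q\in(0,1)$, this gives $\l z\Delta(\l,z)\le C\l^{q(1+\k/2)}(1+z)^{q(1+\a)}$. Choose $q<\k$ with $q(1+\k/2)>\k$, and then $\a$ with $q(1+\a)<\k$. As $\varpi$ has moments of all orders less than $\k$, the bound \eqref{diff} is $O(\l^{\k+\delta})$ for some $\delta>0$.

Let $1<\k\le2$, and $q:=\min\{1,3(\k-1)/2\}$. We have
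$$
|e^{-\l I_u}-e^{-\l zA}|\le\l^q|I_u-zA|^q\le\l^q\big(R_u+2\sqrt{zAR_u}\big)^q .
$$
So we may take $\Delta(\l,z)=C\l^q(1+z)^{q/2+\a}$. Since $1+q/2<\k$, for small $\a$ the bound \eqref{diff} is $O(\l^{1+q})$. Here $1+q>\k$ if $\k<2$, and $1+q=2$ if $\k=2$. In every case, \eqref{expansion} now follows from Lemma \ref{lemmellin}.

\smallskip
\noindent{\it The case $\k>2$.} The law $\varpi$ has mean $2\cM(1)=\mu$ and variance $8\cM(2)-\mu^2$. From the definition of $Y$, we have $\E_zY(t)=\mu+(z-\mu)e^{t\Phi(1)}$. Integrating the resulting covariance and using Lemma \ref{lemA}, we find
$$
\mathrm{Var}[G(r)-G(0)]\sim2r\,\frac{8\cM(2)-\mu^2}{|\Phi(1)|}=\sigma^2r .
$$
By \eqref{cycle}, the variables $\chi_i:=\eta_i-\mu\xi_i$ are centred. They have a moment of some order $q>2$. Their sum up to the first $k$ with $\rho_k>r$ differs from $G(r)-G(0)-\mu r$ by parts of the two cycles straddling $0$ and $r$. These parts are bounded in $L^2$, because $\E[\xi(\eta+\xi)^2]<\infty$. Wald's second identity therefore gives $\E\chi_1^2=\sigma^2\E\xi$.

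Applying \eqref{sakh} on dyadic blocks, we obtain a Brownian motion $B$ such that a.s.
$$
\chi_1+\dots+\chi_k=\sigma B(k\E\xi)+O(k^{1/q}\log k).
$$
Moreover, a.s.\ $\eta_k+\xi_k=O(k^{1/q})$ and $\rho_k=k\E\xi+O(k^{2/3})$. So for $\rho_k\le r\le\rho_{k+1}$ we have $B(r)-B(k\E\xi)=O(k^{1/3}\log k)$. By \eqref{renewal}, $G(r)=\mu r+\sigma B(r)+O(r^{1/2-\delta})$ for some $\delta>0$. With \eqref{HG}, this proves (ii).\qed

\noindent{\bf Proof of Lemma \ref{lemA}.} Removing the large jumps and applying Doob's inequality gives
\begin{equation}\label{small}
\P\big(\sup\nolimits_{[0,u]}|V|>1\big)\le Cu,\qquad u>0.
\end{equation}
Outside this event $A\ge u/e$. So $\P(A\le u)\le Cu$, and $\cM$ is finite on $(-1,0]$. For $0<s<\k$ we have $\Phi(s)<0$, and
$$
A^s=s\int_0^\infty e^{V(x)}\Big(\int_x^\infty e^V\Big)^{s-1}\dd x .
$$
Taking expectations gives $\cM(s)=s\cM(s-1)\int_0^\infty e^{x\Phi(s)}\dd x$. This is the recursion, and finiteness on $(0,\k)$ follows by induction. The recursion extends to complex $s$ by analyticity.\qed

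\noindent{\bf Proof of Lemma \ref{lemhit}.} The process $Y$ is a semimartingale, and the continuous part of its quadratic variation satisfies $\mathrm d[Y]^c\ge4Y\dd t$. By the occupation time formula (Protter (2005), Section IV.7), the image under $Y$ of the nonzero measure $\mathbf 1_{[0,1]}\mathrm d[Y]^c$ is absolutely continuous. The set $Y([0,1])$ differs from its closure by a countable set, so it has positive Lebesgue measure, $\P_z$--a.s.\ for every $z$. By Fubini's theorem, there are $y_0>0$ and a compact set $F\subset(0,\infty)$ of positive measure such that
$$
\inf_{z\in F}\P_z\big(y_0\in Y([0,1])\big)>0 .
$$
Given $V$, the variable $Y(1)$ is the squared norm of a nondegenerate planar Gaussian vector. Restricting to the event that $|V|$ is bounded by a large constant on $[0,1]$, we see that $\inf_{z\le L}\P_z(Y(1)\in F)>0$ for every $L$. Hence $c_L:=\inf_{z\le L}\P_z(T_1\le2)>0$.

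We may assume $\a<\min(\k,1/2)$. By \eqref{triangle}, $\E_zY(2)^\a\le e^{2\Phi(\a)}z^\a+C_0$ for some $C_0$, and $e^{2\Phi(\a)}<1$. Choose $L$ with $(1-e^{2\Phi(\a)})L^\a\ge2C_0$. Put $K:=2C_0/c_L$ and $g(z):=K+z^\a$. Then
$$
\E_z[g(Y(2));\,T_1>2]\le K(1-c_L\mathbf 1_{\{z\le L\}})+e^{2\Phi(\a)}z^\a+C_0\le\varrho\,g(z)
$$
for all $z\ge0$, with some $\varrho<1$. By iteration, $\P_z(T_1>2k)\le\varrho^kg(z)/K$.\qed

\noindent{\bf Proof of Lemma \ref{lemarea}.} We first show that
\begin{equation}\label{supY}
\sup_k\E\Big[\sup_{k\le t\le k+1}Y^0(t)^{q'}\Big]<\infty,\qquad0<q'<\k .
\end{equation}
Write $V=V_1+V_2$, where $V_2$ is the sum of the jumps larger than $1$. Then $V_1(1)$ has all positive exponential moments, and $\E e^{\k V_2(1)}<\infty$. Let $Y_1:=e^{-V_2}Y$. Given $V$, the variable $Y_1(t)$ is the squared norm of a Gaussian vector. The mean of this vector is $\sqrt ze^{V_1(t)/2}$, and its coordinates have variance at most $\int_0^te^{V_1(t)-V_1(s)}\dd s$. So $\|Y_1(t)\|_\ell\le C_\ell(1+z)$ for all $\ell>1$ and $t\le1$. Moreover $Y_1(t)/\E e^{V_1(t)}$ is a submartingale. By the inequalities of Doob and H\"older,
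$$
\E_z\sup_{[0,1]}Y^{q'}\le\E_z\Big[e^{q'V_2(1)}\sup_{[0,1]}Y_1^{q'}\Big]\le C(1+z)^{q'}.
$$
Since $\varpi$ dominates $Y^0(k)$, the Markov property at time $k$ gives \eqref{supY}.

By \eqref{triangle} and the triangle inequality in $L^2(0,\infty)$,
$$
R_u\le\int_0^{T_u}Y^0+z\int_{T_u}^\infty e^V .
$$
The last term equals $ze^{V(T_u)}A'$, where $A'$ is a copy of $A$ independent of the past at time $T_u$. By \eqref{triangle} again, $ze^{V(T_u)}\le2y_0+2Y^0(T_u)$. As $T_u\le T_1$ and $T_1\ge1$, we get
$$
\E_zR_u^q\le C\,\E_z\Big[T_1^q\sup_{[0,T_1]}(1+Y^0)^q\Big]\le C\sum_{k\ge0}\E_z\Big[T_1^q\mathbf 1_{\{T_1\ge k\}}\sup_{[k,k+1]}(1+Y^0)^q\Big].
$$
Apply H\"older's inequality, \eqref{supY} with $q<q'<\k$, and Lemma \ref{lemhit}. The sum is then at most $C(1+z)^\a$.

The second estimate is trivial for bounded $z$, so let $z>\max(1,4ey_0)$. Let $h>0$. By \eqref{small} and Doob's inequality, with probability at least $1-Ch$ we have $|V(t)|\le1$ and $|\int_0^te^{-V/2}\dd\beta|\le\sqrt z/2$ for all $t\le h$. On this event $Y\ge z/(4e)>y_0$ on $[0,h]$, so $I_u\ge zh/(4e)$. Hence $\P_z(I_u<x)\le Cx/z$ for all $x>0$, and the estimate follows by integration.\qed

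\noindent{\bf Proof of Lemma \ref{lemmellin}.} Fix $0<s_0<\min(1,\k)$. We have
$$
xe^{-x}=\frac1{2\pi i}\int_{\mathrm{Re}\,s=s_0}\Gamma(1-s)x^s\dd s,\qquad\int z^s\varpi(\mathrm dz)=2^s\Gamma(1+s)\cM(s).
$$
Take $x=\l zA$. Fubini's theorem, Lemma \ref{lemA} and the reflection formula give
\begin{equation}\label{mellin}
\Psi_0(\l)=-\frac1{2\pi i}\int_{\mathrm{Re}\,s=s_0}f(s)\dd s,\qquad f(s):=\frac{\pi s^2(2\l)^s\cM(s-1)^2}{\Phi(s)\sin(\pi s)} .
\end{equation}
The function $\cM(s-1)$ is analytic, and bounded on closed substrips, in $0<\mathrm{Re}\,s<\k+1$.

We claim that for small $\delta>0$, in the strip $s_0\le\mathrm{Re}\,s\le\k+\delta$, the function $|\Phi|$ is bounded away from $0$ outside any neighbourhood of $\k$. Since $\Phi'(\k)>0$, the zero at $\k$ is simple and isolated. The set $\{y\in\R:\Phi(\k+iy)=0\}$ is a group, because $\Phi(\k+i\,\cdot)$ is the characteristic exponent of the Esscher transform of $V$. By \eqref{hyp} this group is $\{0\}$, and $\inf_{|y|\ge y_1}|\Phi(\k+iy)|>0$ for every $y_1>0$.

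Let $\tau^2$ and $\nu_\k$ be the Gaussian coefficient and the L\'evy measure of the Esscher transform. For small real $u$,
$$
\Phi(\k+u+iy)-\Phi(\k+iy)-\Phi(\k+u)=i\tau^2uy+\int(e^{ux}-1)(e^{iyx}-1)\,\nu_\k(\mathrm dx).
$$
By the Cauchy--Schwarz inequality, the squared modulus of the right side is at most
$$
[\Phi(\k+2u)-2\Phi(\k+u)]\cdot[-2\,\mathrm{Re}\,\Phi(\k+iy)]\le Cu^2|\Phi(\k+iy)| .
$$
This proves the claim for $|\mathrm{Re}\,s-\k|\le\delta$. For $s_0\le\mathrm{Re}\,s\le\k-\delta$, it follows from $\mathrm{Re}\,\Phi(s)\le\Phi(\mathrm{Re}\,s)\le-c$.

Decrease $\delta$ so that $(\k,\k+\delta]$ contains no integer. Thanks to the factor $\sin(\pi s)$, the function $f$ decays exponentially in the strip, and we may move the contour in \eqref{mellin} to $\mathrm{Re}\,s=\k+\delta$. Thus $\Psi_0(\l)$ is the sum of the residues of $f$ in the strip, plus $O(\l^{\k+\delta})$. The only poles are $\k$ and, if $\k>1$, the point $1$.

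If $\k\notin\{1,2\}$, the residue at $\k$ is $b\l^\k$. If $\k>1$, the residue at $1$ is $-2\l/\Phi(1)=\mu\l$. If $\k=1$, the pole at $1$ is double, with residue
$$
-\frac{2\l}{\Phi'(1)}\Big[\log(2\l)+2+2\E\log A-\frac{\Phi''(1)}{2\Phi'(1)}\Big]=-b\l(\log\l+d-1).
$$
If $\k=2$, the pole at $2$ is double, with residue $16\cM(1)^2\Phi'(2)^{-1}\l^2\log\l+O(\l^2)$. Since $\cM(1)=-1/\Phi(1)$, this is $\sigma^2\l^2\log\l+O(\l^2)$.\qed

\bigskip
\noindent{\bf References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

Bertoin, J. (1996), {\it L\'evy Processes}. Cambridge University Press, Cambridge.

Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987), {\it Regular Variation}. Cambridge University Press, Cambridge.

Breiman, L. (1968), A delicate law of the iterated logarithm for non-decreasing stable processes. {\it Ann. Math. Statist.} {\bf 39}, 1818--1824.

Brox, Th. (1986), A one-dimensional diffusion process in a Wiener medium. {\it Ann. Probab.} {\bf 14}, 1206--1218.

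Carmona, Ph., Petit, F. and Yor, M. (1997), On the distribution and asymptotic results for exponential functionals of L\'evy processes. In {\it Exponential Functionals and Principal Values Related to Brownian Motion}. Bibl. Rev. Mat. Iberoamericana, Madrid.

Devulder, A. (2005), Almost sure asymptotics for a diffusion process in a drifted Brownian potential. arXiv:math/0511053.

Devulder, A. (2016), The maximum of the local time of a diffusion process in a drifted Brownian potential. In {\it S\'eminaire de Probabilit\'es XLVIII}. Springer. arXiv:math/0604078.

Erd\H os, P. (1942), On the law of the iterated logarithm. {\it Ann. of Math.} {\bf 43}, 419--436.

Evans, L. C. and Gariepy, R. F. (1982), Wiener's criterion for the heat equation. {\it Arch. Rational Mech. Anal.} {\bf 78}, 293--314.

Hu, Y., Shi, Z. and Yor, M. (1999), Rates of convergence of diffusions with drifted Brownian potentials. {\it Trans. Amer. Math. Soc.} {\bf 351}, 3915--3934.

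Kawazu, K. and Tanaka, H. (1997), A diffusion process in a Brownian environment with drift. {\it J. Math. Soc. Japan} {\bf 49}, 189--211.

Khoshnevisan, D., Levin, D. A. and M\'endez-Hern\'andez, P. J. (2008), Capacities in Wiener space, quasi-sure lower functions, and Kolmogorov's $\e$-entropy. {\it Stochastic Process. Appl.} {\bf 118}, 1723--1737.

Mijnheer, J. L. (1975), {\it Sample Path Properties of Stable Processes}. Mathematical Centre Tracts {\bf 59}, Amsterdam.

Protter, P. E. (2005), {\it Stochastic Integration and Differential Equations}, 2nd ed. Springer, Berlin.

Sakhanenko, A. I. (1985), Estimates in an invariance principle (in Russian). {\it Trudy Inst. Mat.} {\bf 5}, 27--44. Nauka, Novosibirsk.

Schumacher, S. (1985), Diffusions with random coefficients. {\it Contemp. Math.} {\bf 41}, 351--356.

Singh, A. (2008), Rates of convergence of a transient diffusion in a spectrally negative L\'evy potential. {\it Ann. Probab.} {\bf 36}, 279--318.

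Thorisson, H. (2000), {\it Coupling, Stationarity, and Regeneration}. Springer, New York.

V\'echambre, G. (2017), Almost sure behavior for the local time of a diffusion in a spectrally negative L\'evy environment. arXiv:1703.08035.

}

\end{document}
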